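# A short uniform proof that recognizing minimally $t$-tough graphs is DP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katona, Kovács and Varga proved that recognizing minimally $t$-tough graphs is DP-complete for every positive rational $t$. Their proof uses three different reductions, according to the value of $t$. We give a short proof with one reduction for all $t$. It uses one gadget of constant size and one counting identity.

## 1. Introduction

Graphs are finite and simple. We write $\omega(H)$ for the number of components of $H$ and $\alpha(H)$ for its independence number. A *cutset* is a set $S\subseteq V(H)$, possibly empty, with $\omega(H-S)\ge 2$. The *toughness* $\tau(H)$, introduced by Chvátal [3], is the minimum of $|S|/\omega(H-S)$ over all cutsets, and is $\infty$ for complete graphs. The graph $H$ is *$t$-tough* if $\tau(H)\ge t$. It is *minimally $t$-tough* if $\tau(H)=t$ and $\tau(H-e)<t$ for every edge $e$.

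The class DP [7] consists of the intersections of a language in NP with a language in coNP. All reductions are polynomial-time many-one reductions.

**Theorem 1** (Katona, Kovács and Varga [4]). *For every positive rational number $t$, deciding whether a graph is minimally $t$-tough is DP-complete.*

We reduce from the same problem as [4]. Call a pair $(G,k)$, consisting of a graph and a nonnegative integer, *critical* if $\alpha(G)\le k$ and $\alpha(G-e)>k$ for every edge $e$ of $G$.

**Theorem 2** (Papadimitriou and Wolfe [6]). *Deciding whether a pair $(G,k)$ is critical is DP-complete.*

Up to complementing $G$ and shifting $k$ by one, this is the problem called CriticalClique in [4]. See [2] for its vertex cover form. Theorem 2 is the only external result used in our proof of Theorem 1.

### Previous work

Bauer, Hakimi and Schmeichel [1] proved that recognizing $t$-tough graphs is coNP-complete for every positive rational $t$. Katona and Varga [5] proved that deciding whether $\tau(H)=t$ is DP-complete.

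To my knowledge, the only previous proof of Theorem 1 is the one in the thirty-page paper [4]. It treats the ranges $t\le 1/2$, $1/2<t<1$ and $t\ge1$ separately, with different gadgets and case analyses. It also uses:

- weighted toughness;
- an intermediate problem on "almost minimally 1-tough" graphs;
- structural lemmas on $\alpha$-critical graphs;
- a polynomial-time algorithm for the toughness of split graphs [8], run inside the reduction.

### What is new

The contribution of this paper is the proof. It makes no case distinction on $t$ and needs none of the four tools above.

The general layout comes from [4], which builds on [1]. Vertices of $G$ are blown up into cliques, and gadgets connect these cliques to a set of vertices whose size encodes $k$. Two further ideas also appear in [4]: deleting gadget edges until the gadget is minimal, and exchanging a clique vertex in a cutset for one of its neighbours. The simplification comes from three new ingredients.

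1. The gadget is chosen edge-minimal subject to two inequalities, (A) and (B) below. A failure of either one gives a violating cutset in the whole graph, so we never need to know which gadget edges remain.
2. One starting graph, built from double stars, satisfies these inequalities for every $t$.
3. Each gadget has exactly $\lceil t\rceil$ shared vertices and is repeated many times. This replaces both the connectivity assumptions on $G$ and the normalization of cutsets in [4].

Throughout, fix $t=a/b$ with positive integers $a,b$, and put
$$h=\lceil t\rceil,\qquad q=\lceil 1/t\rceil .$$

## 2. The gadget

Let $Q$ be a graph with two disjoint sets of distinguished vertices, the *roots* $R$ and the *hubs* $W$. Roots and hubs are called *terminals*. For $X\subseteq V(Q)$, call a component of $Q-X$ *free* if it contains no terminal. Let $p_Q(X)$ be the number of free components, and define the *slack* of $X$ as
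$$s_Q(X)=|X\setminus W|-t\,p_Q(X).$$
Call $Q$ *good* if every $X\subseteq V(Q)$ satisfies
$$s_Q(X)\ge 0, \tag{A}$$
$$s_Q(X)+|X\cap W|\ge t\quad\text{whenever } p_Q(X)\ge1. \tag{B}$$

Condition (A) says that the deleted non-hubs pay for the free components, at price $t$ each. Condition (B) says that, together with the deleted hubs, they also pay for one more component, which will be the rest of the graph.

**Lemma 3.** *There is a good graph $Q$, in which $R$ is a nonempty independent set and $W$ is an independent set of size $h$, with the following properties.*

1. *For every edge $e$, the graph $Q-e$ is not good.*
2. *For every $Y\subseteq R$ there is a set $X_Y\supseteq W$ of slack $0$ such that $R\setminus X_Y=Y$ and the vertices of $Y$ lie in distinct components of $Q-X_Y$.*
3. *If $s_Q(X)=0$, then every hub outside $X$ is joined to a root by a path in $Q-X$.*

**Proof.** *The starting graph.* Let $T$ be the tree consisting of an edge $rr'$, with $q-1$ leaves attached to $r$ and $q$ leaves attached to $r'$. Its root is $r$. Take $ab$ disjoint copies of $T$, and let $R$ be the set of their roots. Add a set $W$ of $h$ hubs and a set $Z$ of $ab(tq-1)$ further vertices; this number is a nonnegative integer. Add all edges that have an end in $Z\cup W$, except those with both ends in $W$. Call the resulting graph $Q_0$.

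First consider a set $X\supseteq Z\cup W$. Its slack in $Q_0$ is $|Z|$ plus one contribution from each tree: the number of vertices deleted from that tree, minus $t$ times the number of free components in it. According as $X$ contains none, one or both of $r,r'$, the tree has at most $0$, $q$ or $2q-1$ free components. Its contribution is then at least
$$0,\qquad 1-tq,\qquad\text{or}\qquad 2-t(2q-1),$$
respectively. Since $t(q-1)<1\le tq$, each of these is at least $1-tq$. Hence
$$s_{Q_0}(X)\ \ge\ |Z|+ab(1-tq)=0\qquad\text{for all }X\supseteq Z\cup W. \tag{1}$$
For $Y\subseteq R$, put
$$X_Y=Z\cup W\cup(R\setminus Y)\cup\{r' : r\in Y\}.$$
This set contains exactly one vertex of each tree and leaves exactly $q$ free components in it. So $s_{Q_0}(X_Y)=0$. The vertices of $Y$ lie in different trees, and hence in distinct components of $Q_0-X_Y$.

*The graph $Q_0$ is good.* Only sets $X$ with $p_{Q_0}(X)\ge1$ need checking. Such a set contains $W$, because every hub is adjacent to every non-hub. As $|W|\ge t$, condition (B) follows from (A). If $Z\subseteq X$, then (A) holds by (1). Otherwise $Q_0-X$ is connected, so it is a single free component. Then $R\subseteq X$, and $s_{Q_0}(X)\ge ab-t\ge0$.

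*Properties 1 and 2.* Let $Q$ be a good spanning subgraph of $Q_0$ with as few edges as possible. Property 1 is immediate. Deleting edges cannot merge components or decrease the number of free components. So the vertices of $Y$ remain separated in $Q-X_Y$, and $s_Q(X_Y)\le0$. By (A), $s_Q(X_Y)=0$. This proves property 2.

*Property 3.* Suppose that $s_Q(X)=0$ and that a hub $w$ lies outside $X$. Then $|X\cap W|\le h-1<t$, so (B) forces $p_Q(X)=0$, and therefore $X\subseteq W$. Thus a set of slack $0$ that omits a hub consists only of hubs.

It follows that $w$ is not isolated in $Q$, since otherwise $X_\emptyset\setminus\{w\}$ would have slack $0$, omit a hub and contain a root. So $w$ has a neighbour, which lies in $Q-W$. Condition (A) for the set $W$ says that every component of $Q-W$ contains a root. As $X\subseteq W$, the hub $w$ is joined to a root in $Q-X$. ∎

Fix such a graph $Q$. It depends only on $t$, so it is a constant of the reduction. For example, when $a=b=1$ one can take a path on four vertices, with the root at one end and the hub at the other.

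## 3. The construction

Let $(G,k)$ be an instance of the problem in Theorem 2. If $G$ is edgeless or $k>|V(G)|$, the instance is trivial, and we replace it by $(K_2,1)$ if it is critical and by $(K_2,2)$ if it is not. Adding an isolated vertex to $G$ and increasing $k$ by one does not change the answer. So we may assume that

> $G$ has an edge, $k\le |V(G)|$, and $k$ is a positive multiple of $2bh$.

Put $m=a(k+tk)$, an integer greater than $1$. Build the graph $H=H(G,k)$ as follows.

- Take a set $\Omega$ of $tk$ hubs, and partition it into *blocks* of size $h$.
- For each vertex $v$ of $G$ and each block $B$, take $m$ copies of $Q$, and identify the hub set of each copy with $B$. Apart from their hubs, all copies are disjoint. These $m$ copies have *type* $(v,B)$ and *lie over* $v$.
- Let $R_v$ be the set of all roots of copies lying over $v$. Make each $R_v$ a clique, and join $R_u$ completely to $R_v$ for every edge $uv$ of $G$. Call the edges added in this step *core edges*.

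The graph $H$ has $O(|V(G)|^3)$ vertices and is computable in polynomial time. Each of its edges either is a core edge or belongs to exactly one copy of $Q$.

### The counting identity

Let $H'$ be a spanning subgraph of $H$, and let $S\subseteq V(H)$. Let $c$ be the number of components of $H'-S$ that contain a terminal. For a copy $C$ of $Q$, let $s_C$ be the slack of $S\cap V(C)$ in that copy, using only those edges of the copy that are present in $H'$.

A non-terminal has neighbours only in its own copy. So the components of $H'-S$ without terminals are exactly the free components of the copies. Since the copies share only hubs,
$$|S|-t\,\omega(H'-S)\;=\;|S\cap\Omega|-tc+\sum_C s_C . \tag{2}$$

We will also use the following observation. If $S\supseteq\Omega$ and the quantity in (2) is at most $0$, then $S$ is automatically a cutset of $H'$, because $\omega(H'-S)\ge |S|/t\ge k\ge2$.

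**Lemma 4.** *If $\alpha(G)\le k$, then $H(G,k)$ is $t$-tough.*

**Proof.** Let $S$ be a cutset of $H$. We show that the right side of (2), with $H'=H$, is nonnegative. By (A), every $s_C$ is nonnegative. Roots in distinct components of $H-S$ lie over distinct nonadjacent vertices of $G$, so at most $k$ components contain a root. Hence
$$c\le k+|\Omega\setminus S|\le k+tk.$$

If $\Omega\subseteq S$, then $|S\cap\Omega|=tk\ge tc$, and we are done.

A positive slack is at least $1/b$. So if all $m$ copies of some type have positive slack, then $\sum_C s_C\ge m/b=t(k+tk)\ge tc$, and we are done again.

In the remaining case, some hub lies outside $S$, and every type has a copy of slack $0$. By Lemma 3(3), every hub outside $S$ is joined in $H-S$ to the clique $R_v\setminus S$, for every $v$. So $c=1$. Since $S$ is a cutset, some copy $C$ contains a free component. For this copy, (B) gives $s_C+|S\cap\Omega|\ge t=tc$. ∎

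For a set $Y$ of roots of $H$, let $S_Y$ be the union, over all copies $C$, of the sets $X_{Y\cap V(C)}\subseteq V(C)$ from Lemma 3(2). Then $S_Y$ contains $\Omega$, it has slack $0$ in every copy, and the roots outside it are exactly those of $Y$.

**Lemma 5.** *Let $H'$ be $H$, or $H$ with one core edge deleted. Let $Y$ be a set of roots that is independent in $H'$. If $|Y|=k$, then $\tau(H')\le t$. If $|Y|>k$, then $\tau(H')<t$.*

**Proof.** The graph $H'-S_Y$ has no hubs and no core edges. By Lemma 3(2), the vertices of $Y$ therefore lie in distinct components, so $c=|Y|$. Now (2) gives
$$|S_Y|-t\,\omega(H'-S_Y)=t\,(k-|Y|).$$
By the observation after (2), $S_Y$ is a cutset when $|Y|\ge k$. Both claims follow. ∎

## 4. Proof of Theorem 1

### Membership in DP

The condition $\tau(H)\ge t$ is in coNP, since a cutset certifies its failure. The condition that $\tau(H)\le t$ and $\tau(H-e)<t$ for all edges $e$ is in NP, since it is certified by one cutset of $H$ and one cutset of each $H-e$. Being minimally $t$-tough is the conjunction of these two conditions.

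By Theorem 2, it remains to show that $H=H(G,k)$ is minimally $t$-tough if and only if $(G,k)$ is critical.

### If $(G,k)$ is not critical

Suppose first that $\alpha(G)>k$. Choose one root over each vertex of a maximum independent set of $G$. Lemma 5 gives $\tau(H)<t$.

Otherwise $\alpha(G-f)\le k$ for some edge $f$ of $G$. By Lemma 4, $H(G-f,k)$ is $t$-tough. It is a proper spanning subgraph of $H$, and adding edges does not decrease toughness. So $\tau(H-e)\ge t$ for some edge $e$ of $H$.

In both cases $H$ is not minimally $t$-tough.

### If $(G,k)$ is critical

For every edge $uv$, the graph $G-uv$ has an independent set of size $k+1$, and this set must contain both $u$ and $v$. Removing $u$ leaves an independent set of $G$ of size $k$ that contains $v$. Since $G$ has an edge, $\alpha(G)=k$. Isolated vertices lie in every maximum independent set, so *every vertex of $G$ lies in an independent set of size $k$*.

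Lemmas 4 and 5 now give $\tau(H)=t$. Let $e$ be an edge of $H$. We show that $\tau(H-e)<t$.

**Core edges.** Let $e=xy$ with $x\in R_u$ and $y\in R_v$. If $u\ne v$, let $I$ be an independent set of size $k+1$ in $G-uv$. If $u=v$, let $I$ be an independent set of size $k$ in $G$ that contains $v$. In either case, let $Y$ consist of $x$, $y$ and one root over each vertex of $I\setminus\{u,v\}$. Then $Y$ is independent in $H-e$ and has size $k+1$. By Lemma 5, $\tau(H-e)<t$.

**Gadget edges.** Let $e$ belong to a copy $C$ lying over $v$, and identify $C$ with $Q$. By Lemma 3(1), some set $X\subseteq V(C)$ violates (A) or (B) in $Q-e$.

Suppose that $X$ violates (B). This means that $p=p_{Q-e}(X)$ satisfies $p\ge1$ and $|X|<t(p+1)$. The graph $(H-e)-X$ has these $p$ free components, and at least one more component, containing a root of another copy. Hence $\tau(H-e)<t$.

Suppose that $X$ violates (A). Adding hubs to $X$ cannot increase its slack, so we may assume that $X$ contains all hubs of $C$. Let $I$ be an independent set of size $k$ in $G$ that contains $v$. Form $Y$ by choosing one root in $R_u\setminus V(C)$ for each $u\in I$, which is possible because $m>1$. Put
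$$S=(S_Y\setminus V(C))\cup X .$$
Then $S\supseteq\Omega$, and every root outside $S$ lies over a vertex of $I$. So no edge of $(H-e)-S$ joins copies lying over different vertices of $G$. In particular, the vertices of $Y$ lie in distinct components, and $c\ge k$. Every copy other than $C$ has slack $0$, so (2) gives
$$|S|-t\,\omega\big((H-e)-S\big)\;\le\; tk-tk+s_{Q-e}(X)\;<\;0 .$$
By the observation after (2), $S$ is a cutset of $H-e$. Hence $\tau(H-e)<t$.

Thus $H$ is minimally $t$-tough, and Theorem 1 is proved. ∎

**Remark.** Lemmas 4 and 5 show that $H(G,k)$ is $t$-tough if and only if $\alpha(G)\le k$. So the same construction also proves the theorem of [1] that recognizing $t$-tough graphs is coNP-complete for every positive rational $t$.
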